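# A short proof of the classification of isoperimetric double tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nobili, Novaga and Paolini classified the periodic tilings of the plane by two tiles of given areas that have least perimeter for a fixed lattice. They also computed the least perimeter over all lattices. We give a shorter proof of both theorems. The classification follows from one sliding move and one Euler count on the torus. All three optimal lattices follow from the single identity $\int\tau^2\,ds=0$, where $\tau\in\mathbb C$ is the unit tangent of the interfaces.

## 1. Results and previous work

Let $G$ be a lattice in $\mathbb R^2=\mathbb C$. A *double tiling* is a pair of measurable sets $E_1,E_2$ whose translates $E_k+g$, $g\in G$, partition the plane up to null sets. These translates are the *tiles*, and $k$ is their *colour*. The perimeter of the tiling is
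$$\operatorname{Per}=\tfrac12\big(P(E_1)+P(E_2)\big),$$
where $P$ is the Caccioppoli perimeter. Tiles are not assumed to be connected or bounded.

A *$G$-minimizer* is a double tiling with $|E_1|,|E_2|>0$ that has least perimeter among those with the same lattice and the same areas.

**Theorem 1.** *In a $G$-minimizer, $E_1$ and $E_2$ are, up to null sets, curvilinear polygons with all angles $120^\circ$. Up to exchanging them, one of the following holds.*

- **(3;9)** *$E_1$ is a Reuleaux triangle with arcs of curvature $p>0$. $E_2$ is an equiangular hexagon with three alternate corners cut off by concave arcs of the same radius.*
- **(4;8)** *$E_1$ is strictly convex, is bounded by four arcs of curvature $p>0$, and has the symmetries of a rectangle. $E_2$ is an octagon: a parallelogram with its four corners cut off by concave arcs of the same radius.*
- **(6;6)** *$E_1$ and $E_2$ are hexagons with straight sides.*

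Let $\mathcal I(x)$ be the infimum of $\operatorname{Per}$ over all lattices and all double tilings with $|E_1|=x$ and $|E_2|=1-x$. Put
$$f_1(x)=\sqrt[4]{12}+\sqrt{2(\pi-\sqrt3)\,x},\qquad f_2(x)=2+2\sqrt{\big(\tfrac\pi3+1-\sqrt3\big)x},\qquad f_3(x)=2\sqrt[4]3 .$$
These are affine functions of $\sqrt x$ with decreasing slopes. The first two agree at $x_1$ and the last two at $x_2$, where
$$x_1=\Bigg(\frac{2-\sqrt[4]{12}}{\sqrt{2(\pi-\sqrt3)}-2\sqrt{\pi/3+1-\sqrt3}}\Bigg)^2\approx0.062,\qquad x_2=\frac{(\sqrt[4]3-1)^2}{\pi/3+1-\sqrt3}\approx0.317 .$$
So the least of them is $f_1$ on $[0,x_1]$, $f_2$ on $[x_1,x_2]$, and $f_3$ on $[x_2,\frac12]$.

**Theorem 2.** *For $0\le x\le\frac12$,*
$$\mathcal I(x)=\mathcal I(1-x)=\min\{f_1(x),f_2(x),f_3(x)\}.$$
*The function $(\mathcal I-\mathcal I(0))^2$ is concave on $[0,1]$. For $0<x\le\frac12$, the optimal tilings are, up to isometry, exactly those tilings $T_j(x)$ of Section 5 for which $f_j(x)=\mathcal I(x)$.*

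### Previous work

Both theorems are due to Nobili, Novaga and Paolini [NNP, Theorems 1.1, 1.2 and 3.5]. I know of no other proof; the sequel [NNP2] treats the $\ell_1$-perimeter. Fortes and Teixeira [FT] had compared candidate tilings numerically. Nobili and Novaga [NN] proved existence and regularity, and showed that hexagons are optimal for nearly equal areas. The value $\mathcal I(0)$ is a case of Hales's honeycomb theorem [H], which we do not use.

### What is new

The contribution is the proof, which replaces the longer parts of [NNP] as follows. Numbering refers to the arXiv version.

| Step | In [NNP] | Here |
|---|---|---|
| Equal pressures | Three-step reconstruction of the tiling, then an exchange of strips (Theorem 2.4) | Slide one hexagon |
| Unequal pressures | A degree bound for periodic planar graphs, then cases along the boundary of the low-pressure tile (Lemma A.5, Theorem 2.6) | The Euler count (3) |
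| Shape of the curved tile | Lemma A.4, which uses a lemma of Wichiramala | The vector identity (2) |
| Optimal lattice | A separate optimization for each type, with a two-stage comparison for (4;8) (Theorems 3.1–3.4) | The identity (5) |

Three short arguments of [NNP] are kept and reproved: Lemma 4, Step 1 of Section 4.2, and the exclusion of two triangles. Sliding and Euler counts are familiar from work on double bubbles [F+, C+]. Identity (5) expresses the isotropy of the stress in a relaxed foam; see [WH] for background.

### Results we cite

We use no result of [NNP]. We use three general facts, none of which determines the number of components or sides of a tile.

**(A) Existence** [NN, Theorem 3.3]. For $0<x<1$ the infimum $\mathcal I(x)$ is attained.

**(B) Decomposition** [ACMM, Theorem 1], [DMNP, Lemma 2.13]. Up to a null set, a planar set $E$ of finite area and perimeter is a countable disjoint union of sets $C_j$ of positive area with $\sum P(C_j)=P(E)$ and $\operatorname{diam}C_j\le P(C_j)$.

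**(C) Plateau's laws** [NPT, Theorem 4.1]. Suppose a finite partition of an open set $\Omega\subset\mathbb R^2$ minimizes perimeter under compactly supported changes that preserve all areas. Then its boundary is a locally finite network of segments and circular arcs meeting in threes at $120^\circ$.

## 2. From sets to networks

This reduction is routine; compare [NN, Section 5]. We include it because we need it for every minimizer and for a fixed lattice.

**Lemma 3.** *The tiles of a $G$-minimizer are bounded, and their boundaries form a locally finite network of segments and arcs meeting in threes at $120^\circ$. Edges between tiles of the same colour are straight. Up to exchanging the colours, all other edges have a common curvature $p\ge0$ and bulge out of colour 1.*

*Proof.* Suppose first that $E_1,E_2$ are bounded. A small disc $\Omega$ meets finitely many tiles. Any compactly supported change of the tiles in $\Omega$ can be repeated in all the discs $\Omega+g$. This changes $\operatorname{Per}$ by exactly the change of perimeter in $\Omega$. So (C) applies.

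In general, translate the pieces $C_j$ of $E_k$ given by (B) into one large disc, using lattice vectors. This gives a double tiling by bounded sets $E_k'$ with $P(E'_k)\le\sum P(C_j)=P(E_k)$. It is therefore a minimizer, and equality holds. By the first case, the interior of $E'_k$ has finitely many components. Equality forces the translated pieces to have no perimeter in this interior, so each is a union of components. Hence there are finitely many pieces, and $E_k$ was bounded after all.

Periodically deforming an edge between tiles of the same colour changes neither $|E_1|$ nor $|E_2|$, so that edge is straight. Deforming two edges between different colours, with opposite changes of area, shows that their signed curvatures agree. ∎

The components of the complement of the network are the *cells*. They are bounded. The network projects to a finite graph $\Gamma$ on the torus $\mathbb R^2/G$, of length $\operatorname{Per}$. Each cell projects bijectively onto a *face* of $\Gamma$, and $E_k$ consists of one cell over each face of colour $k$.

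Cells of colour 1 are connected and locally convex, hence convex. If $p=0$, all cells are convex.

## 3. Two moves

Throughout Sections 3 and 4 we fix a $G$-minimizer.

**Lemma 4 (merging).** *Two cells of the same colour that share an edge are $G$-translates of each other. Every cell has a neighbour of the other colour.*

*Proof.* If the two cells lay over different faces, we could take them as the representatives of those faces in $E_k$. Their common edge would disappear, and the perimeter would drop. If a cell had only neighbours of its own colour, its translates would therefore fill the plane, leaving no room for the other colour. ∎

A *leg* of a face $A$ is an end, lying on $\partial A$, of an edge of $\Gamma$ that does not border $A$. We direct legs away from $A$.

**Lemma 5 (sliding).** *No cell is a round disc. If a face has exactly two legs, and they are straight and point in opposite directions, then they are the two ends of one edge.*

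*Proof.* Suppose the two legs of $A$ belong to different edges. Translate $\overline A$ on the torus along the legs, shortening one and lengthening the other, and keep the rest of $\Gamma$ fixed. The length is unchanged. So are the two areas, because all other faces adjacent to $A$ have the other colour.

Stop at the first moment when two parts of the network touch or the shrinking edge becomes a point. The resulting tiling has the same areas and no more perimeter, so it is a minimizer. In particular no length has been lost, so no edges overlap and every edge still separates two tiles. But at least four edge-ends now meet at one point, contrary to Lemma 3.

A round disc is a hole in a bounded cell. Translating it until it first touches another part of the network gives the same contradiction. ∎

## 4. Proof of Theorem 1

### 4.1. The case $p=0$

Every cell is a convex polygon with angles $120^\circ$, hence a hexagon. Two of the three cells at a vertex have the same colour. So some hexagon $B$ shares a side $e$ with a translate $B-g$, and it shares the opposite side $e+g$ with $B+g$.

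The other four sides of $B$ border the other colour. Indeed, sides shared with translates come in opposite pairs, so otherwise two consecutive sides would be shared. All three cells at their common vertex would then be translates of $B$. Sides in all three directions would be shared, and $B$ would have no neighbour of the other colour.

Thus the face of $B$ has exactly two legs, at the two corners not on $e$ or $e+g$. They are parallel to $e$ and point in opposite directions. By Lemma 5 they form one edge $e'$.

The graph $\Gamma$ is connected, since its faces are discs. So it consists of $e$, $e'$ and the other four sides of $B$. Six edges bound exactly two hexagonal faces, one of each colour. This is type (6;6).

### 4.2. The case $p>0$

Put $r=1/p$.

**Step 1. Cells of colour 1 have no straight side.** Suppose such a cell $A$ has a straight side $e$. By Lemma 4 it also has an opposite side $e+g$. The rest of $\partial A$ consists of two chains, each joining an endpoint $v$ of $e$ to $v+g$. Along each chain, including its end corners, the tangent turns by $180^\circ$.

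If a chain were a single edge $f$, the edges $f+kg$, $k\in\mathbb Z$, would form an infinite path with all the third edges $e+kg$ on one side. The cell on the other side would be unbounded. So each chain has at least three corners, and these use up the whole $180^\circ$. Then all sides of $A$ are straight, and $A$ has no neighbour of colour 2. This contradicts Lemma 4.

Call the faces of colour 1 *bubbles*. By Step 1, at most one of the three corners at a vertex has colour 1. Hence the closed bubbles are disjoint topological discs in the torus, with a straight leg at each corner. Their complement is connected, so Lemma 4 shows that **there is exactly one face $C$ of colour 2.**

**Step 2. Every bubble has at least three corners.** By Lemma 5 a bubble has $n\ge1$ corners. Let $u_1,\dots,u_n\in\mathbb C$ be the unit directions of its legs, in counterclockwise order.

At the $j$-th corner the outer normal jumps from $e^{-i\pi/6}u_j$ to $e^{i\pi/6}u_j$, that is, by $iu_j$. If the next arc subtends the angle $\varphi_j>0$, then
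$$u_{j+1}=e^{i(\pi/3+\varphi_j)}u_j,\qquad \sum_j\big(\tfrac\pi3+\varphi_j\big)=2\pi. \tag{1}$$
Along an arc, the normal changes by $1/r$ times the chord vector. The chords sum to zero, so the jumps do too:
$$u_1+\dots+u_n=0. \tag{2}$$

This excludes $n=1$. If $n=2$, the bubble is a lens with opposite legs, which form one edge by Lemma 5. The lens and this edge lift to an infinite chain that meets no other edge. The cell alongside the chain is unbounded, a contradiction.

**Step 3. The Euler count.** Let the bubbles have $n_1,\dots,n_k$ corners, and let $m$ vertices lie on no bubble. Then $\Gamma$ has $V=m+\sum n_j$ vertices and $3V/2$ edges. Euler's formula on the torus reads $V-3V/2+k+\chi(C)=0$. Since $C$ is homeomorphic to a connected plane domain, $\chi(C)\le1$. Therefore
$$m+\sum_{j=1}^k(n_j-2)=2\chi(C)\le2. \tag{3}$$
As $k\ge1$ and $n_j\ge3$, we get $\chi(C)=1$, so $C$ is a disc. Only three cases remain:

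- two triangles, with $m=0$;
- one triangle, with $m=1$;
- one quadrangle, with $m=0$.

**Step 4. Triangles.** Three unit vectors with sum zero make angles of $120^\circ$. So (1) gives $\varphi_j=\pi/3$, and the bubble is a Reuleaux triangle. Its legs, prolonged inwards, meet at its centre and form a tripod with arms $r/\sqrt3$. Its boundary has length $\pi r$. Hence
$$\text{area}=\tfrac12(\pi-\sqrt3)r^2,\qquad \text{boundary length}-\text{tripod length}=(\pi-\sqrt3)r. \tag{4}$$

If there are two triangles, dilate them slightly about their centres to radii $r_1\ne r_2$ with $r_1^2+r_2^2=2r^2$. Their corners move along the lines of their legs. The areas are preserved and $r_1+r_2<2r$, so by (4) the length drops. This case is impossible.

If there is one triangle, no two of its legs are opposite, so all three run to the fourth vertex. Replace the triangle by its tripod. We get two vertices joined by three straight edges at $120^\circ$, with a single face, an equiangular hexagon. Restoring the triangle cuts off three alternate corners. This is type (3;9).

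**Step 5. The quadrangle.** Four distinct unit vectors in cyclic order with sum zero are the sides of a rhombus. So $u_3=-u_1$ and $u_4=-u_2$, and by (1) opposite arcs are equal. Starting from the midpoint of any arc, the boundary thus has the same arcs and angles in both directions. So the bubble has the symmetries of a rectangle.

There are two straight edges, each joining a pair of opposite corners. The cell over $C$ is an octagon whose straight sides and concave arcs alternate. Replacing the arcs by their chords gives an octagon with angles $2\pi/3+\varphi_j/2<\pi$, which is therefore convex. The four original straight sides form two parallel pairs, so they lie on a circumscribed parallelogram. This is type (4;8). ∎

## 5. Proof of Theorem 2

Let $0<x\le\frac12$. By (A) there is a tiling with perimeter $\mathcal I(x)$. Take any such tiling. It minimizes for its own lattice, so Section 4 applies to it.

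Let $\tau\in\mathbb C$ be the unit tangent of $\Gamma$; its square does not depend on the orientation. For small $\varepsilon\in\mathbb C$, apply the area-preserving linear map
$$z\mapsto \frac{z+\varepsilon\bar z}{\sqrt{1-|\varepsilon|^2}}$$
to the tiling and its lattice. It multiplies the length element by $1+\operatorname{Re}(\bar\varepsilon\tau^2)+O(|\varepsilon|^2)$. Minimality gives
$$\int_\Gamma\tau^2\,ds=0. \tag{5}$$

For segments parallel to the three sides of an equilateral triangle, the values of $\tau^2$ are the three cube roots of unity, up to a common factor. Such segments contribute zero to (5) exactly when the total lengths in the three directions are equal.

**Type (3;9).** Let the triangle have area $y\in\{x,1-x\}$. It contributes zero to (5), by its threefold symmetry. So the three straight edges are equal, and the hexagon of Step 4 is regular.

The tiling is therefore $T_1(y)$: the regular honeycomb with cells of area 1, with a Reuleaux triangle of area $y$ inserted at every second vertex. The honeycomb has length $\sqrt[4]{12}$ per period, so (4) gives
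$$\operatorname{Per}=\sqrt[4]{12}+(\pi-\sqrt3)r=f_1(y).$$

**Type (4;8).** Let the quadrangle have area $y\in\{x,1-x\}$. Choose axes so that its legs have directions $\pm e^{\pm i\beta/2}$, with $0<\beta<\pi$. Let $\ell,\ell'$ be the lengths of the straight edges parallel to $e^{i\beta/2}$ and $e^{-i\beta/2}$.

By (1), two arcs have horizontal chords and subtend $2\pi/3-\beta$. The other two have vertical chords and subtend $\beta-\pi/3$. An arc subtending $\varphi$ contributes $r\sin\varphi$ to (5) if its chord is horizontal, and $-r\sin\varphi$ if it is vertical. So (5) reads
$$\begin{aligned}0&=2r\sin\big(\tfrac{2\pi}3-\beta\big)-2r\sin\big(\beta-\tfrac\pi3\big)+\ell e^{i\beta}+\ell'e^{-i\beta}\\&=(2\sqrt3\,r+\ell+\ell')\cos\beta+i(\ell-\ell')\sin\beta .\end{aligned}$$
Hence $\beta=\pi/2$ and $\ell=\ell'$.

The tiling is therefore $T_2(y)$: the unit square grid, with a curved square of area $y$ inserted at every vertex. The four arcs each subtend $\pi/6$, and the corners lie at distance $\rho=\sqrt2\,r\sin\frac\pi{12}=\frac{\sqrt3-1}2r$ from the centre. With $c=\frac\pi3+1-\sqrt3$,
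$$y=2\rho^2+2r^2\big(\tfrac\pi6-\tfrac12\big)=cr^2,\qquad \operatorname{Per}=2-4\rho+\tfrac{2\pi}3r=2+2cr=f_2(y).$$

**Type (6;6).** Use the notation of Section 4.1. The two chains of $\partial B$ from $e$ to $e+g$ both have displacement $g$ and use the same two directions. So opposite sides of $B$ are equal. Thus $B$ has sides $s,a,b,s,a,b$ and the other hexagon has sides $t,a,b,t,a,b$, where $s$ and $t$ are the lengths of $e$ and $e'$.

By (5), $s+t=2a=2b$. The two areas are $\frac{\sqrt3}2(a^2+2as)$ and $\frac{\sqrt3}2(a^2+2at)$. Their sum is $3\sqrt3\,a^2=1$, so
$$\operatorname{Per}=6a=2\sqrt[4]3=f_3(x).$$
The areas determine $s$ and $t$. Call this tiling, made of alternating rows of the two hexagons, $T_3(x)$.

**Comparison.** Since $f_1$ and $f_2$ are increasing and $y\ge x$, we have shown that $\mathcal I(x)\ge\min_jf_j(x)$.

Conversely, $T_1(x)$ and $T_2(x)$ exist for all $0<x\le\frac12$. Indeed, the inserted bubbles have circumradius $r/\sqrt3<0.49$ and $\rho<0.47$ respectively. Their centres are at least 1 apart, and the edges of the two grids are longer than $0.6$, so the bubbles fit.

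As $s$ runs through $(0,2a)$, the area $\frac16(1+2s/a)$ of the first hexagon runs through $(\frac16,\frac56)$. So $T_3(x)$ exists for all $x\in[x_2,\frac12]$, which is where $f_3$ is least.

Hence $\mathcal I(x)=\min_jf_j(x)$. Strict monotonicity of $f_1$ and $f_2$ now forces $y=x$, which gives the stated list of optimal tilings. Exchanging the colours gives $\mathcal I(1-x)=\mathcal I(x)$.

**The endpoint $x=0$.** The honeycomb gives $\mathcal I(0)\le\sqrt[4]{12}$. For the reverse bound, let $E$ be any lattice tile of area 1, and let $D$ be a small disc centred at a density point of $E$. Then $(E\cap D,E\setminus D)$ is a double tiling, so
$$\tfrac12P(E)+P(D)\ge\mathcal I(|E\cap D|)\ge\sqrt[4]{12}.$$
Now let $D$ shrink.

**Concavity.** On $[0,1]$, $\mathcal I$ is the minimum of the functions $f_j(x)$ and $f_j(1-x)$, all of which are at least $\mathcal I(0)$. Each $(f_j(x)-\mathcal I(0))^2$ has the form $(\lambda+\mu\sqrt x)^2$ with $\lambda,\mu\ge0$, and so is concave. Thus $(\mathcal I-\mathcal I(0))^2$ is a minimum of concave functions, hence concave. ∎

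## References

[ACMM] L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, *Connected components of sets of finite perimeter and applications to image processing*, J. Eur. Math. Soc. 3 (2001), 39–92.

[C+] J. Corneli, P. Holt, G. Lee, N. Leger, E. Schoenfeld, B. Steinhurst, *The double bubble problem on the flat two-torus*, Trans. Amer. Math. Soc. 356 (2004); arXiv:math/0308262.

[DMNP] F. Dayrens, S. Masnou, M. Novaga, M. Pozzetta, *Connected perimeter of planar sets*, Adv. Calc. Var. 15 (2022).

[F+] J. Foisy, M. Alfaro, J. Brock, N. Hodges, J. Zimba, *The standard double soap bubble in $\mathbb R^2$ uniquely minimizes perimeter*, Pacific J. Math. 159 (1993), 47–59.

[FT] M. A. Fortes, P. I. C. Teixeira, *Minimum perimeter partitions of the plane into equal numbers of regions of two different areas*, Eur. Phys. J. E 6 (2001), 133–137.

[H] T. C. Hales, *The honeycomb conjecture*, Discrete Comput. Geom. 25 (2001), 1–22.

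[NN] F. Nobili, M. Novaga, *Lattice tilings with minimal perimeter and unequal volumes*, Calc. Var. Partial Differential Equations 63 (2024); arXiv:2406.12461.

[NNP] F. Nobili, M. Novaga, E. Paolini, *Periodic double tilings of the plane*, Trans. Amer. Math. Soc. 379 (2026), 4323–4348; arXiv:2502.08396.

[NNP2] F. Nobili, M. Novaga, E. Paolini, *Anisotropic isoperimetric double tilings of the plane*, arXiv:2607.10636 (2026).

[NPT] M. Novaga, E. Paolini, V. M. Tortorelli, *Locally isoperimetric partitions*, Trans. Amer. Math. Soc. 378 (2025), 2517–2548; arXiv:2312.13709.

[WH] D. Weaire, S. Hutzler, *The Physics of Foams*, Oxford University Press, 1999.
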